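# Throughput Scaling of Static Wireless Networks With Translation-Invariant Connections

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper concerns multiple-unicast communication among the $n$ nodes of a Gaussian network whose gains never change. The gains are reciprocal and depend only on the difference of the node labels in a finite abelian group. They are otherwise arbitrary. Three results are established:

1. If the norm of the channel matrix is at most polylogarithmic, a throughput of $n/\mathrm{polylog}(n)$ is achievable if and only if the cut-set bound permits it. This happens exactly when the graph of received powers has spectral gap at least $1/\mathrm{polylog}(n)$, whatever the phases.
2. A random circulant Rayleigh network has capacity within a polylogarithmic factor of $n$ at every fixed SNR, although it has neither time variation nor path loss.
3. In a line-of-sight model with fixed wavelength, equally spaced nodes support $n/\mathrm{polylog}(n)$ on a circle, but only $O(\log^3 n)$ on a straight line.

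## I. Introduction

Suppose that $n$ single-antenna nodes share a Gaussian channel, that each has data for the others, and that any node may act as a relay. If the channel matrix across every balanced cut has order $n$ significant singular values, the cut-set bound allows an aggregate throughput of order $n$. That bound treats each side of a cut as one antenna array, whereas the actual nodes can cooperate only through the channel they are trying to use.

This raises two questions about *static* networks, in which the gains are fixed for all time:

1. Is nearly linear throughput possible at a fixed signal-to-noise ratio (SNR), without strong local links and without arithmetic coincidences among the gains?
2. Does the cut-set bound correctly predict when it is possible?

We answer both affirmatively for translation-invariant networks, the second under a polylogarithmic bound on the norm of the channel matrix. The case of independently drawn gains is not settled here.

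Logarithms are natural unless a base is shown. The letters $c,C$ denote positive absolute constants, $\mathrm{polylog}(n)$ means $(\log n)^{O(1)}$, and $e(t)=e^{2\pi it}$.

### A. Background and Motivation

Since the work of Gupta and Kumar [1], several methods of approaching linear throughput have been found. Each draws on a particular resource.

The first resource is *locality*. Hierarchical cooperation [2], [3] achieves $n^{1-o(1)}$ by letting small clusters communicate in parallel. It needs path loss to separate the clusters and high-rank channels inside them. Its line-of-sight versions [4], [5] approach the physical limit of [6] for nodes that fill an area.

The second is *time variation*. Ergodic interference alignment [7] pairs complementary fading states and gives at least linear scaling in dense networks [8]. A static network has only one state.

The third is *unbounded SNR*. Real interference alignment [9] applies to almost all static gains, but it is a high-SNR statement for a fixed number of users. Accordingly, the approximate max-flow min-cut theorems of Kannan and Viswanath [10] treat general fast-fading networks at finite SNR, but general fixed networks only in terms of degrees of freedom. Finite-SNR alignment is understood for special gains, such as equal cross gains [11].

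The fourth is a *surplus of relays*. Matched filtering [12] and interference neutralization [13] work on static channels, but use order $k^2$ relays to serve $k$ pairs. With $n$ nodes they serve order $\sqrt n$ pairs at a time.

We show that *symmetry* can replace all four resources.

### B. Main Results

The following assumptions hold throughout:

- *Static channel:* The gains are constant and known to all nodes.
- *Translation invariance:* The nodes are the elements of an abelian group $G$ of order $n\ge2$, and the gain from $l$ to $j$ is $h(j-l)$. For $G=\mathbb Z_n$ the channel matrix $H$ is circulant.
- *Reciprocity:* $h(d)=h(-d)$.
- *Full duplex:* A node can transmit and receive simultaneously.

Normalize the transmit and noise powers to one, assume $H\ne0$, and put
$$B=\|H\|,\qquad \gamma=\min_{\chi\ne1}\sum_{d\in G}|h(d)|^2\,|1-\chi(d)|^2, \tag{1}$$
where $\chi$ ranges over the characters of $G$. Thus $\gamma/2$ is the Laplacian spectral gap of the graph with edge weights $|h(j-l)|^2$.

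Let $\rho(H)$ be the supremum of $\rho$ such that all ordered pairs of distinct nodes can communicate simultaneously at rate $\rho/n$. The aggregate throughput is $(n-1)\rho(H)$. Let $\bar\rho(H)$ be the cut-set bound on $\rho(H)$.

**Theorem 1 (Main Result).** *For every such network,*
$$c\min\{1,B^2\}\Big(\frac{\gamma}{B^2\log n}\Big)^{10}\le\rho(H)\le\bar\rho(H)\le\min\Big\{2\log(1+B^2),\ \tfrac94(B^2\gamma)^{1/4}\Big\}.$$
*For $\gamma>0$, the lower bound is achieved by linear relaying on blocks of $n^{O(B^2/\gamma)}$ symbols per node, with Gaussian codebooks and single-user decoding.*

Since $\gamma\le4B^2$ (see Section II), this gives a characterization of nearly linear scaling.

**Corollary 1.** *For a sequence of networks with $B\le\mathrm{polylog}(n)$, if any one of $\rho$, $\bar\rho$ and $\gamma$ is at least $1/\mathrm{polylog}(n)$, then all three are.*

The next result concerns a network in which all links have the same statistics.

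**Theorem 2.** *Fix $P>0$. Let $G=\mathbb Z_n$, and let $h(1),\dots,h(\lfloor n/2\rfloor)$ be independent $\mathcal{CN}(0,P)$ variables, drawn once. With probability tending to one,*
$$c(\log n)^{-20}\le\rho(H)\le O(\log n).$$

Theorem 1 also applies to a deterministic physical model.

**Theorem 3.** *Fix $\lambda,P_0>0$ and $\beta\in[0,1]$. Let the gain at distance $r$ be $\sqrt P\,e(r/\lambda)r^{-\beta}$, where $P=P_0n^{2\beta-1}$. If the nodes are equally spaced on a circle of circumference $n$, the optimal aggregate throughput lies between $\Omega(n/\log^{10}n)$ and $O(n\log n)$. If they have unit spacing on a straight line, it is $O(\log^3n)$.*

The case $\beta=1/2$ is the far-field form of two-dimensional propagation, with constant power per node. The case $\beta=1$ is the usual free-space law, with constant total received power from distant nodes.

### C. Related Work

The scheme uses ideas from catalytic computation [14], in which a program borrows a memory with arbitrary contents and restores it afterwards. Potechin [15] showed that in the nonuniform setting every function has a short program of this kind. We use the interpolation identity of Cook and Mertz [16]. Here the index of a time slot is the borrowed memory, and the spatial frequency of the signal is the input of the program.

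Identifying a frequency from translates of a known function is a hidden shift problem [17]. Distributed evaluation of a spectral filter by the Chebyshev recurrence appears in [18]. The threshold polynomial of Appendix A is built as in [19]. Polylogarithmic bounds for linear networks, of the kind proved in Appendix C, go back to [20]. The contribution of this paper is to turn these tools into a relaying scheme for a noisy, power-limited network.

### D. Organization of the Paper

Section II gives the model. Section III proves the upper bounds of Theorem 1, and Section IV proves the lower bound. Section V derives Theorems 2 and 3, and Section VI concludes. Three technical estimates are deferred to the appendices.

## II. System Model

At time $t$, node $j$ receives
$$y_j[t]=\sum_{l\in G}h(j-l)x_l[t]+z_j[t],$$
where the $z_j[t]$ are independent $\mathcal{CN}(0,1)$ variables. A node knows its own signal, so we take $h(0)=0$. Its input may depend on its messages, its private randomness and its past outputs, and has average power at most one.

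Each character $\chi$, regarded as a vector in $\mathbb C^G$, is an eigenvector of $H$:
$$H\chi=f(\chi)\chi,\qquad f(\chi)=\sum_d h(d)\overline{\chi(d)}.$$
We call $\chi$ a *spatial frequency*. Let $\psi$ be a uniformly random character. By Parseval's identity,
$$\sum_d|h(d)|^2=\mathbb E|f(\psi)|^2\le B^2, \tag{2}$$
so $\gamma\le4B^2$. Likewise, for $\chi\neq\chi'$,
$$\mathbb E|f(\psi\chi)-f(\psi\chi')|^2=\sum_d|h(d)|^2|\chi(d)-\chi'(d)|^2\ge\gamma. \tag{3}$$
Reciprocity implies that the entrywise conjugate $\bar H$ equals $H^*$.

Uniform traffic is no restriction for achievability. Suppose that every node sends and receives a total rate of at most $\rho/2$. Split each message equally among all $n$ nodes as intermediates [21]. The load on each ordered pair is then at most $\rho/n$. In particular, every source–destination permutation is supported at any rate below $\rho(H)/2$ per pair.

## III. Upper Bound on the Throughput

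For a nonempty proper subset $S\subset G$, let $H_S$ be the channel matrix from $S$ to $S^c$. By the cut-set bound [22, Chs. 18–19], the total rate from $S$ to $S^c$ is at most
$$C(S)=\max_{Q\succeq0,\ Q_{ll}\le1}\log\det(I+H_SQH_S^*).$$
Hence
$$\rho(H)\le\bar\rho(H):=\min_S\frac{n\,C(S)}{|S||S^c|}. \tag{4}$$

*Proof of the upper bounds in Theorem 1.* For a single node, (2) gives $C(S)\le\log(1+B^2)$, and $n/(n-1)\le2$. This proves the first bound.

For the second, apply $\log(1+x^2)\le x$ to the singular values of $H_SQ^{1/2}$. Their sum is at most $\|H_S\|_F\|Q^{1/2}\|_F$, so
$$C(S)\le\sqrt n\,\|H_S\|_F. \tag{5}$$
Let $\chi$ attain the minimum in (1), let $u$ be uniform on $[0,1]$, and put
$$S=\{j:\mathrm{Re}(e(u)\chi(j))>0\}.$$
The character $\chi$ takes each $k$th root of unity equally often, for some $k\ge2$. Therefore $n/3\le|S|\le2n/3$ almost surely.

If $\vartheta\in[0,\pi]$ is the angle between $\chi(j)$ and $\chi(l)$, then
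$$\Pr[l\in S,\ j\notin S]=\frac{\vartheta}{2\pi}\le\frac{|1-\chi(j-l)|}{4}.$$
By the Cauchy–Schwarz inequality and (2),
$$\mathbb E\|H_S\|_F^2\le\frac n4\sum_d|h(d)|^2|1-\chi(d)|\le\frac{nB\sqrt\gamma}{4}.$$
Some such $S$ therefore has $C(S)\le\frac n2(B^2\gamma)^{1/4}$, by (5), and $|S||S^c|\ge2n^2/9$. Substitution in (4) completes the proof. ∎

**Remark 1.** The exponents in Theorem 1 do not match when $\gamma/B^2$ is polynomially small. When $\gamma/B^2\ge1/\mathrm{polylog}(n)$, the theorem determines the capacity within a polylogarithmic factor for all $B\le n^{O(1)}$, including arbitrarily low SNR.

## IV. Achievability of $n/\mathrm{polylog}(n)$ Throughput

Assume $\gamma>0$ and fix $r\in G\setminus\{0\}$. We construct a scheme in which every node $j$ communicates with node $j+r$. The goal is to approximate the translation $(S_rv)(j)=v(j-r)$, which satisfies
$$S_r\chi=\overline{\chi(r)}\,\chi. \tag{6}$$
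Thus it suffices to give each spatial frequency a prescribed phase. We first identify the frequency by a few threshold tests that the channel can perform. We then generate the phase from these tests, and finally account for noise and power.

### A. Threshold Tests

Define the functions
$$f_1=\frac{\mathrm{Re}f}{2B},\qquad f_2=\frac{\mathrm{Im}f}{2B},$$
which take values in $[-\frac12,\frac12]$. Set
$$m=\Big\lceil\frac{16B^2\log(2n)}{\gamma}\Big\rceil,\qquad\Delta=\frac1{256m}.$$
Since $\gamma\le4B^2$,
$$6\le m\le64B^2(\log n)/\gamma. \tag{7}$$

A *test* is a triple $(\varepsilon,\psi,\theta)$, where $\varepsilon\in\{1,2\}$, $\psi$ is a character and $\theta\in[-\frac12,\frac12]$. Its outcome at $\chi$ is the bit $\mathbf 1[f_\varepsilon(\psi\chi)>\theta]$. It is *marginal* at $\chi$ if $|f_\varepsilon(\psi\chi)-\theta|<\Delta$.

**Lemma 1.** *There are tests $(\varepsilon_s,\psi_s,\theta_s)$, $1\le s\le m$, with outcomes $b_s(\chi)$, such that:*

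1. *the map $\chi\mapsto(b_1(\chi),\dots,b_m(\chi))$ is injective;*
2. *at most $n/64$ frequencies have a marginal test.*

*Proof.* Draw the tests independently and uniformly. For $\chi\ne\chi'$, write $\delta_\varepsilon=f_\varepsilon(\psi\chi)-f_\varepsilon(\psi\chi')$, so that $|\delta_\varepsilon|\le1$. By (3), one test separates $\chi$ from $\chi'$ with probability
$$\tfrac12\mathbb E(|\delta_1|+|\delta_2|)\ge\tfrac12\mathbb E(\delta_1^2+\delta_2^2)\ge\frac{\gamma}{8B^2}.$$
The expected number of unseparated pairs is at most
$$\binom n2e^{-m\gamma/(8B^2)}\le\frac18.$$
The expected number of frequencies with a marginal test is at most $2m\Delta n=n/128$. By Markov's inequality, the two conclusions fail with total probability at most $\frac18+\frac12<1$. ∎

Fix these tests. Call $\chi$ *good* if none of them is marginal at $\chi$.

### B. Catalytic Relaying Scheme

*1) Time slots.* Put $\nu=\lceil\log_2m\rceil$ and $t=\lceil m/\nu\rceil$. Choose a prime $p$ with $4m^2<p<8m^2$. Each node holds a block of symbols indexed by
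$$\mathcal R=\mathbb F_p^t,\qquad|\mathcal R|=2^{O(m)}=n^{O(B^2/\gamma)}.$$
The state of the network is an array in $\mathbb C^G\otimes\mathbb C^{\mathcal R}$. An operator of the form $I\otimes M$ is *local*: each node applies $M$ to its own block, without using the channel.

Divide the $m$ test outcomes into $t$ groups of at most $\nu$ bits, and read each group as a binary integer. This gives an injective label
$$a(\chi)=\sum_{s=1}^m b_s(\chi)a_s\in\{0,\dots,2^\nu-1\}^t\subset\mathcal R,$$
where each $a_s$ is a power of two times a coordinate vector.

By interpolation on this grid, there is a polynomial $g$ over $\mathbb F_p$, of degree less than $2^\nu$ in each variable, such that
$$\big|e(g(a(\chi))/p)-\overline{\chi(r)}\big|\le\pi/p\le1/8\quad\text{for every }\chi. \tag{8}$$
Its total degree is at most $t(2^\nu-1)<2m^2<p-1$.

*2) Ideal operations.* Let $\delta_x$, $x\in\mathcal R$, be the standard basis of $\mathbb C^{\mathcal R}$. For $\tau\in\mathbb F_p^\times$, define the local unitaries
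$$M_\tau\delta_x=\delta_{\tau x},\qquad Z\delta_x=e(-g(x)/p)\,\delta_x,\qquad X_s\delta_x=\delta_{x+a_s}.$$
Let $E_s$ be the projection on $\mathbb C^G$ with $E_s\chi=b_s(\chi)\chi$. The only nonlocal operations are the unitary *gates*
$$A_s^{\pm}=(I-E_s)\otimes I+E_s\otimes X_s^{\pm1}. \tag{9}$$
A *round* consists of applying, for each $\tau\in\mathbb F_p^\times$ in turn, the sequence
$$M_\tau;\quad A_1^+,\dots,A_m^+;\quad Z;\quad A_1^-,\dots,A_m^-;\quad M_\tau^{-1}, \tag{10}$$
read from left to right. A round contains $L=2m(p-1)\le16m^3$ gates. Let $W$ be the resulting operator.

**Lemma 2.** *For every $\chi$ and every $x\in\mathcal R$,*
$$W(\chi\otimes\delta_x)=e(g(a(\chi))/p)\,\chi\otimes\delta_x.$$

*Proof.* Write $a=a(\chi)$. The sequence (10) moves the slot index along
$$x\to\tau x\to\tau x+a\to\tau x\to x$$
and multiplies the vector by $e(-g(a+\tau x)/p)$. As a polynomial in $\tau$, $g(a+\tau x)$ has constant term $g(a)$ and degree less than $p-1$. Since $\sum_{\tau\ne0}\tau^k=0$ in $\mathbb F_p$ for $1\le k\le p-2$, we obtain the identity of [16]:
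$$\sum_{\tau\neq0}g(a+\tau x)=-g(a).$$
Multiplying the phases over $\tau$ proves the lemma. ∎

**Remark 2.** It is essential that Lemma 2 holds for every $x$. If only the slot $x=0$ were occupied, one pass of (10) would suffice, but the rate would fall by the factor $|\mathcal R|\ge n$. The identity allows every slot to carry independent data.

### C. Implementation Over the Noisy Channel

Let $D_\psi$ be multiplication by $\psi(j)$ at node $j$. Define
$$K^{(1)}=\frac{H+\bar H}{4B},\qquad K^{(2)}=\frac{H-\bar H}{4iB},\qquad K_s=D_{\psi_s}^*K^{(\varepsilon_s)}D_{\psi_s}.$$
By reciprocity, $K_s$ is Hermitian and
$$K_s\chi=f_{\varepsilon_s}(\psi_s\chi)\,\chi.$$
In particular, its spectrum lies in $[-\frac12,\frac12]$.

Put $\eta=1/(16L)$. Appendix A gives real polynomials $Q_s$, of degree at most $D=O(m\log m)$, such that $0\le Q_s\le1$ on $[-1,1]$ and
$$|Q_s(x)-\mathbf 1[x>\theta_s]|\le\eta\quad\text{if }|x|\le1\text{ and }|x-\theta_s|\ge\Delta. \tag{11}$$
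Let $\tilde A_s^\pm$ be the gate (9) with $E_s$ replaced by $Q_s(K_s)$.

On each subspace $\chi\otimes\mathbb C^{\mathcal R}$, the operator $\tilde A_s^\pm$ is a convex combination of two unitaries. These subspaces are orthogonal, so $\tilde A_s^\pm$ is a contraction. If $\chi$ is good, it differs from $A_s^\pm$ on that subspace by at most $2\eta$ in norm.

For a random array $v$, write
$$\mathcal P(v)=\frac{\mathbb E\|v\|^2}{n|\mathcal R|}.$$
Call $v$ *stationary* if its law is invariant under translations of $G$. For a stationary array, $\mathcal P(v)$ is also the mean power per symbol at every individual node.

**Lemma 3.** *Let $q=\lceil64LD^2/B^2\rceil$. Given a stationary array $v$ with $\mathcal P(v)\le9/8$, the nodes can produce $\tilde A_s^\pm v+\zeta$ in $2qD|\mathcal R|$ channel uses. Here $\zeta$ is stationary zero-mean Gaussian noise, independent of the past, with $\mathcal P(\zeta)\le1/(8L)$. The mean transmit power of each node is at most $5/6$.*

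*Proof.* We first describe one multiplication of an array $w$ by $K_s$. Slot by slot, the nodes transmit $D_{\psi_s}w/\sqrt6$ and its complex conjugate, $q$ times each. They average and rescale the two sets of outputs and conjugate the second. This gives $HD_{\psi_s}w$ and $\bar HD_{\psi_s}w$, with independent white noise of variance $6/q$ in each.

They then combine the two arrays and apply $D_{\psi_s}^*$. In this way they obtain $K_sw$ or $2K_sw$, as required, with white noise of variance at most
$$\sigma^2=\frac{3}{B^2q}\le\frac{3}{64LD^2}.$$

Now form $u=(X_s^{\pm1}-I)v$ locally. Then
$$\tilde A_s^\pm v=v+Q_s(K_s)u,\qquad\mathcal P(u)\le9/2.$$
Expand $Q_s=\sum_{k=0}^D\mu_kT_k$ in Chebyshev polynomials of the first kind. Since $|Q_s|\le1$ on $[-1,1]$, Parseval's identity gives $\sum_{k\ge1}\mu_k^2\le2$. Hence $\sum_{k\ge1}|\mu_k|\le\sqrt{2D}$.

Using $D$ multiplications, the nodes compute
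$$w_0=u,\qquad w_1=K_sw_0+\zeta_1,\qquad w_{k+1}=2K_sw_k-w_{k-1}+\zeta_{k+1},$$
where the $\zeta_k$ are the independent noise arrays. By induction,
$$w_k=T_k(K_s)u+\sum_{l=1}^kU_{k-l}(K_s)\zeta_l,$$
where the $U_k$ are the Chebyshev polynomials of the second kind.

On $[-\frac12,\frac12]$ we have $|T_k|\le1$ and $|U_k(x)|\le(1-x^2)^{-1/2}\le2/\sqrt3$. Consequently,
$$\mathcal P(w_k)\le\tfrac92+\tfrac43D\sigma^2\le5.$$
Every $w_k$ is stationary, so each node transmits with mean power at most $5/6$.

The output is $v+\sum_k\mu_kw_k=\tilde A_s^\pm v+\zeta$, where
$$\zeta=\sum_{l=1}^D\Big(\sum_{k=l}^D\mu_kU_{k-l}(K_s)\Big)\zeta_l.$$
Therefore
$$\mathcal P(\zeta)\le D\cdot\tfrac43\cdot2D\cdot\sigma^2\le\frac1{8L}.\qquad∎$$

### D. Proof of Achievability

*Proof of the lower bound in Theorem 1.* Start with an array $v$ of independent $\mathcal{CN}(0,1)$ symbols. Execute one round, implementing each gate by Lemma 3.

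All noiseless operations are contractions that commute with translations. Each gate adds independent stationary noise of power at most $1/(8L)$. By induction, the array remains stationary with power at most $9/8$, so Lemma 3 applies at every step. The output is
$$\hat v=\tilde Wv+\zeta,\qquad\mathcal P(\zeta)\le1/8,$$
where $\zeta$ is independent of $v$, and $\tilde W$ is the round with approximate gates.

If $\chi$ is good, then (6), (8), Lemma 2 and a telescoping sum show that on $\chi\otimes\mathbb C^{\mathcal R}$,
$$\|\tilde W-S_r\otimes I\|\le2\eta L+\tfrac18=\tfrac14.$$
For each of the at most $n/64$ other frequencies, this norm is at most $2$. Since $v$ is white,
$$\mathcal P\big(\hat v-(S_r\otimes I)v\big)\le\frac1{16}+\frac4{64}+\frac18=\frac14. \tag{12}$$

The error array is stationary, so (12) holds at each node separately. Write $v_j$ and $\hat v_j$ for the blocks at node $j$. The Gaussian maximum-entropy bound, applied to $v_j-\hat v_{j+r}$, gives
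$$I(v_j;\hat v_{j+r})\ge|\mathcal R|\log(\pi e)-|\mathcal R|\log(\pi e/4)=|\mathcal R|\log4.$$

Independent rounds form a memoryless vector interference channel. Let the sources use independent Gaussian codebooks across rounds, and let each destination treat the other codewords as noise. The random coding theorem [22] then achieves every rate below $|\mathcal R|\log4$ per round, simultaneously for all nodes.

In this ensemble, the energy spent by a node is independent and identically distributed across rounds, with mean at most $5/6$ of its allowance. Let a node stop transmitting if it would exceed its total allowance. By the law of large numbers, this happens with vanishing probability. Hence deterministic codebooks exist that meet the power constraint and have vanishing error probability.

A round takes $2qDL|\mathcal R|$ channel uses, and
$$2qDL=O\big(\max\{1,B^{-2}\}L^2D^3\big)=O\big(\max\{1,B^{-2}\}m^9\log^3m\big).$$
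Thus every node $j$ can send to $j+r$ at rate at least $c\min\{1,B^2\}m^{-10}$. Time-sharing over the $n-1$ values of $r$ and using (7) completes the proof. ∎

## V. Random and Line-of-Sight Networks

The matrices in Theorems 2 and 3 can have polynomially large norm. We first replace them by better behaved ones.

**Lemma 4.** *Suppose that $h'(d)=h(d)\sum_{k=1}^J\alpha_k\chi_k(d)$, where the $\chi_k$ are characters and $\sum_k|\alpha_k|\le1$. Then $\rho(H)\ge\rho(H')/J$.*

*Proof.* In the $k$th of $J$ channel uses, node $l$ sends $\overline{\chi_k(l)}x_l$. Node $j$ adds its outputs with weights $\alpha_k\chi_k(j)$. It obtains $(H'x)_j$ with Gaussian noise of variance at most one, and adds private noise to make the variance exactly one. This simulates one use of $H'$. ∎

### A. Random Circulant Connections

*Proof of Theorem 2.* For $nP\ge1$, Lemma 4 allows us to work with $H'=H/\sqrt{nP}$. Each eigenvalue of $H'$ is a circular Gaussian variable of variance at most $2$. A union bound gives
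$$\Pr[\|H'\|^2>4\log n]\le1/n.$$

For $\chi\ne1$, the sum in (1) for $H'$ has the form $\sum_{d=1}^{\lfloor n/2\rfloor}w_dY_d$. The $Y_d$ are independent exponential variables of mean one, and the weights satisfy $0\le w_d\le8/n$ and $\sum_dw_d=2$.

Maurer's inequality [23] states that for independent nonnegative variables $V_d$ and $x>0$,
$$\Pr\Big[\sum_dV_d\le\sum_d\mathbb EV_d-x\Big]\le\exp\Big(-\frac{x^2}{2\sum_d\mathbb EV_d^2}\Big).$$
Here $\sum_d\mathbb E(w_dY_d)^2\le32/n$. Taking $x=1$ and a union bound over $\chi$ gives $\gamma(H')\ge1$ with probability at least $1-ne^{-n/64}$.

On these two events, $\frac14\le\|H'\|^2\le4\log n$. Theorem 1 applied to $H'$ gives the lower bound. Applied to $H$, it gives $\rho(H)\le2\log(1+4nP\log n)$. ∎

### B. Nodes on a Circle

*Proof of Theorem 3.* Nodes $d$ steps apart on the circle are at distance $r_d=(n/\pi)\sin(\pi d/n)$. Apply Lemma 4 with the multiplier
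$$\sin^2(\pi d/n)=\tfrac12-\tfrac14e(d/n)-\tfrac14e(-d/n).$$
At a cost of a factor $3$, we obtain the reciprocal gains
$$h'(d)=\pi^\beta\sqrt{P_0/n}\;\sin^{2-\beta}(\pi d/n)\,e(r_d/\lambda),\qquad1\le d\le n-1. \tag{13}$$
Appendix B shows that $\|H'\|=O(1)$ and $\gamma(H')=\Omega(1)$. Theorem 1 therefore gives $\rho(H)=\Omega(\log^{-10}n)$, with relaying blocks of polynomial length. Since $\|H\|\le n^{O(1)}$, it also gives $\rho(H)=O(\log n)$. The bound for the straight line is proved in Appendix C. ∎

### C. Discussion on the Channel Model

The circle shows how the scheme differs from cooperation in clusters. On an arc of $\ell$ nodes, chord lengths differ from arc lengths by $O(\ell^3/n^2)$. An arc with $\ell=o(n^{2/3})$ therefore has almost the phases of a straight line, where the throughput is small. The scheme does not use such clusters. Indeed, the multiplier in (13) suppresses the short links.

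Translation invariance has two essential roles in the construction. It makes the tests commute, so that the spatial frequency can be read repeatedly without being changed. It also makes the desired delivery a function of that frequency, through (6). Neither property holds for a matrix with independent entries.

## VI. Concluding Remarks

For reciprocal translation-invariant networks with polylogarithmic norm, nearly linear throughput is achievable exactly when the cut-set bound allows it. Within this class, the criterion depends only on the received powers. The scheme uses linear relaying and single-user decoding, and it works at a fixed SNR on a channel that never changes.

Several questions remain. The main one is whether static networks with independent Rayleigh gains also have nearly linear capacity. For translation-invariant networks, it would be of interest to remove the logarithmic losses, whose exponents we have not optimized, and to determine the capacity when $\gamma/B^2$ is polynomially small. We also do not know whether the result extends to nonabelian symmetry groups or to nonreciprocal gains.

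## Appendix A: Derivation of (11)

Let $\varphi$ equal $1/4$ to the left of $\theta_s-\Delta$, equal $3/4$ to the right of $\theta_s+\Delta$, and be linear in between. Its Lipschitz constant is $1/(4\Delta)$.

Jackson's theorem states that a $\Lambda$-Lipschitz function on $[-1,1]$ is uniformly within $C\Lambda/k$ of a polynomial of degree $k$. Hence some polynomial $R$ of degree $O(1/\Delta)$ is within $1/12$ of $\varphi$ on $[-1,1]$. There it takes values in $[0,1]$, is at most $1/3$ to the left of $\theta_s-\Delta$, and is at least $2/3$ to the right of $\theta_s+\Delta$.

With $k=\lceil18\log(1/\eta)\rceil$, put
$$Q_s(x)=\sum_{l>k/2}\binom klR(x)^l(1-R(x))^{k-l}.$$
This is a binomial tail probability, so it lies in $[0,1]$. By Hoeffding's inequality, the error in (11) is at most $e^{-k/18}\le\eta$. The degree is $O(\Delta^{-1}\log(1/\eta))=O(m\log m)$.

## Appendix B: Norm and Spectral Gap of (13)

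Implied constants in Appendices B and C may depend on $\lambda$ and $P_0$.

*Norm.* The eigenvalues of $H'$ are $\pi^\beta\sqrt{P_0/n}$ times the sums
$$\sum_{d=1}^{n-1}\sin^{2-\beta}(\pi d/n)\,e(\phi(d)),\qquad\phi(x)=\frac{n}{\pi\lambda}\sin\frac{\pi x}{n}-\frac{\xi x}{n},\quad\xi\in\mathbb Z.$$
The substitution $d\mapsto n-d$ changes the sign of $\xi$. It therefore suffices to bound the part with $d\le n/2$, uniformly in $\xi$.

Van der Corput's second-derivative estimate [24, Th. 2.2] states that if $\Lambda\le|\phi''|\le\alpha\Lambda$ on an interval $I$, then
$$\sum_{d\in I}e(\phi(d))=O\big(\alpha|I|\Lambda^{1/2}+\Lambda^{-1/2}+1\big).$$
Split the range into the intervals $(\sigma n/2,\sigma n]$ with $\sigma=\frac12,\frac14,\dots$. On such an interval $\sigma\le\sin(\pi x/n)\le\pi\sigma$, so we may take $\Lambda=\pi\sigma/(\lambda n)$ and $\alpha=\pi$. Every unweighted partial sum over the interval is then $O(\sqrt{n/\sigma})$.

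The weight is monotone and at most $\pi\sigma$ there. By partial summation, the interval contributes $O(\sqrt{n\sigma})$. Summing over $\sigma$ gives $O(\sqrt n)$, so $\|H'\|=O(1)$.

*Spectral gap.* For $\chi\ne1$ we have $\sum_d|1-\chi(d)|^2=2n$. At most $n/4+1$ residues satisfy $\min(d,n-d)<n/8$. For $n\ge8$, they contribute at most $n+4\le3n/2$ to this sum. Every other residue has $|h'(d)|^2\ge P_0\sin^4(\pi/8)/n$. Hence
$$\gamma(H')\ge\tfrac12P_0\sin^4(\pi/8).$$

## Appendix C: Upper Bound for the Straight Line

The cut-set bound (4) does not require translation invariance. Cut the line in the middle, and number the nodes on each side outwards from the cut. Nodes $j$ and $l$ on opposite sides are at distance $j+l-1$. The phases factor into diagonal unitary matrices, so $H_S$ has the singular values of
$$A_{jl}=\sqrt P\,(j+l-1)^{-\beta}.$$

For the rows $2^k\le j<2^{k+1}$, put $j_0=3\cdot2^{k-1}$ and expand
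$$(j+l-1)^{-\beta}=\sum_{u\ge0}\binom{-\beta}{u}(j-j_0)^u(j_0+l-1)^{-\beta-u}.$$
Each term has rank at most one. The binomial coefficients have modulus at most one, and $|j-j_0|/(j_0+l-1)\le1/3$. Truncation after $O(\log n)$ terms therefore approximates these rows of $A$ within $n^{-2}$ entrywise.

There are $O(\log n)$ groups of rows, so $A$ is within $1/n$ in norm of a matrix of rank $O(\log^2n)$. Thus only $O(\log^2n)$ singular values exceed $1/n$, and none exceeds $n\sqrt P$. Every admissible $Q$ satisfies $Q\preceq nI$, whence
$$C(S)\le O(\log^2n)\log(1+n^3P)+n\log(1+1/n)=O(\log^3n).$$
By (4), the aggregate throughput is $O(\log^3n)$.
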